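\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{{\bar{\mathfrak{p}}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cyc}{\mathrm{cyc}}
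\newcommand{\col}{\mathrm{Col}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Char}{\mathrm{char}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Dcris}{\mathbb{D}_{\mathrm{cris}}}
\newcommand{\bc}{{\bullet,\circ}}

\begin{document}

\title[Mixed-sign main conjectures]{Mixed-sign Iwasawa main conjectures for supersingular elliptic curves over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be a non-CM elliptic curve with supersingular reduction at a prime $p\geq5$ that splits in an imaginary quadratic field $K$. B.~D.~Kim proposed four main conjectures for $E$ over the $\Zp^2$-extension of $K$, one for each choice of signs at the two primes above $p$. We show that Loeffler's four signed $p$-adic $L$-functions are coordinates of a single element in the exterior square of global Iwasawa cohomology, taken over the fraction field of the Iwasawa algebra. We deduce that the four conjectures are equivalent, and that they hold once common factors are removed from both sides. This proves the two conjectures with mixed signs whenever a conjecture with equal signs is known.
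\end{abstract}

\subjclass[2020]{11R23 (primary); 11G05, 11F67 (secondary)}
\keywords{Iwasawa theory, elliptic curves, supersingular primes, Beilinson--Flach elements}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $E/\QQ$ be an elliptic curve of conductor $N$ without complex multiplication, and let $f$ be its newform. Let $p\geq5$ be a prime of good supersingular reduction. Then $a_p(f)=0$, and we denote the roots of $X^2+p$ by $\pm\alpha$. Let $K$ be an imaginary quadratic field whose discriminant $D_K$ is prime to $N$ and in which $p=\p\pb$ splits. We choose an isomorphism $\mathbb{C}\cong\Qpbar$ that induces $\p$. These data are fixed for the whole paper.

Let $K_\infty$ be the $\Zp^2$-extension of $K$, and put $\Gamma=\Gal(K_\infty/K)$ and $\Lambda=\Zp[[\Gamma]]$. For each pair of signs $\bullet,\circ\in\{+,-\}$, Kim \cite{Kim} defined a Selmer group of $E$ over $K_\infty$ by imposing Kobayashi's condition \cite{Kob} of sign $\bullet$ above $\p$ and that of sign $\circ$ above $\pb$. We write $X^\bc$ for its Pontryagin dual. On the analytic side, Loeffler \cite{Loe14} used modular symbols for $\mathrm{GL}_2$ over $K$ to construct four elements $L^\bc\in\Lambda[1/p]$, which generalize Pollack's $p$-adic $L$-functions \cite{Pol}. We normalize them with the canonical period of $f$, as in \cite[\S2]{CW}.

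\begin{conjecture}[{\cite[Conjecture 3.1]{Kim}}]\label{conj:kim}
For each pair $(\bullet,\circ)$, the $\Lambda$-module $X^\bc$ is torsion and $\Char_\Lambda(X^\bc)=(L^\bc)$.
\end{conjecture}

The function $L^\bc$ interpolates the central values of $E$ twisted by characters of conductor $\p^a\pb^b$, where $(-1)^a=\bullet$ and $(-1)^b=\circ$. Apart from characters unramified at $\p$ or at $\pb$, the four conjectures therefore concern four disjoint sets of $L$-values, and Castella and Wan \cite[\S1.2]{CW} observe that there is no evident link between them. Cyclotomic and anticyclotomic characters have $a=b$. The known proofs pass through these characters, and they treat the signs $(+,+)$ and $(-,-)$. The subject of this paper is the remaining two conjectures.

\subsection{Main results}
Put $T=T_pE$ and $V=T\otimes\Qp$. Let $\TT=T\otimes\Lambda^\iota$, where $G_K$ acts on $\Lambda^\iota=\Lambda$ through the inverse of the tautological character. Let $\Sigma$ be the set of places of $K$ dividing $Np\infty$, and write $\HH^i=H^i(G_{K,\Sigma},\TT)$. The module $\HH^1$ has rank two. For $\q\mid p$, let $\col_\q^\pm:H^1(K_\q,\TT)\to\Lambda$ be the signed Coleman maps, normalized as in Proposition~\ref{prop:local}. Localization maps will be omitted from the notation.

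Our first theorem is a reciprocity law that involves all four functions at once.

\begin{lthm}[Theorem~\ref{thm:ranktwo}]\label{thmA}
There is an element $\mathfrak{z}\in\big(\bigwedge^2\HH^1\big)\otimes_\Lambda\Frac(\Lambda)$ such that
\[
\big(\col_\p^\bullet\wedge\col_\pb^\circ\big)(\mathfrak{z})=L^\bc
\]
for all four pairs $(\bullet,\circ)$.
\end{lthm}

It has the following consequence, which requires no condition on $N$ or on the root number of $E/K$.

\begin{lthm}[Theorem~\ref{thm:equiv}]\label{thmB}
The modules $X^\bc$ are torsion, and there is a principal fractional ideal $\mathfrak{Q}$ of $\Lambda$, independent of the signs, such that
\[
(L^\bc)=\mathfrak{Q}\cdot\Char_\Lambda(X^\bc).
\]
In particular:
\begin{itemize}
\item[i)] The four cases of Conjecture~\ref{conj:kim} are equivalent. The same is true for either one of the two divisibilities.
\item[ii)] Conjecture~\ref{conj:kim} holds once each side is divided by its greatest common divisor over the four pairs of signs.
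\end{itemize}
\end{lthm}

Let $N^-$ be the product of the prime factors of $N$ that are inert in $K$, and consider the following hypotheses.
\begin{itemize}
\item[\textbf{(SF)}] $N$ is square-free.
\item[\textbf{(Heeg)}] The number of primes dividing $N^-$ is even and non-zero.
\item[\textbf{(Ram)}] $E[p]$ is ramified at every prime dividing $N^-$.
\end{itemize}
Castella and Wan proved the equal-sign conjectures under these hypotheses. Theorem~\ref{thmB} completes their result.

\begin{lthm}[Corollaries~\ref{cor:kim} and~\ref{cor:BSD}]\label{thmC}
Assume \textup{\textbf{(SF)}}, \textup{\textbf{(Heeg)}} and \textup{\textbf{(Ram)}}.
\begin{itemize}
\item[i)] Conjecture~\ref{conj:kim} holds for all four pairs of signs.
\item[ii)] For every character $\chi$ of $\Gamma$ of finite order, $L(E/K,\chi,1)\neq0$ if and only if $H^1_{\rm f}(K,V(\chi))=0$.
\end{itemize}
\end{lthm}

We also obtain a factorization of the determinant $L^{+,+}L^{-,-}-L^{+,-}L^{-,+}$; see Corollary~\ref{cor:det}.

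\begin{remark}
We do not prove Conjecture~\ref{conj:kim} for every pair $(E,K)$. The equality $\mathfrak{Q}=\Lambda$ has to be imported from an equal-sign case, and this is the only use of the three hypotheses above. Any other equal-sign result may be substituted. Theorems~\ref{thmA} and~\ref{thmB} use no main conjecture and do not depend on the choice of period.
\end{remark}

To prove Theorem~\ref{thmA}, we restrict to the cyclotomic lines through a sequence of unramified Hecke characters $\psi$ of large weight. Such a line contains none of the characters that Loeffler's functions interpolate. However, it acquires critical points when $f$ moves in a Coleman family, and this lets us compare one of Loeffler's unbounded distributions with the regulator of a Beilinson--Flach class. We get a single identity between two linear combinations of four products of half-logarithms. Since $\psi$ has infinite order, these products are linearly independent over the Iwasawa algebra, and the identity splits into four.

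\subsection{Review of related work}
An element of the exterior square of Iwasawa cohomology giving rise to the four two-variable $p$-adic $L$-functions was predicted by Loeffler and Zerbes \cite[\S6]{LZ14}, following Perrin-Riou. Theorem~\ref{thmA} is a version of this prediction in which denominators are allowed.

Wan proposed the use of signed Beilinson--Flach classes in two variables to study the equal-sign conjectures. These classes were constructed by B\"uy\"ukboduk and Lei \cite{BL} for twists by $p$-distinguished characters, and by Burungale, Skinner, Tian and Wan \cite{BSTW} for the trivial twist, where the relevant CM Hida family is residually Eisenstein. Castella, Liu and Wan \cite{CLW} extend the method to higher weights. Doubly signed $p$-adic $L$-functions for all pairs of signs appear in \cite{BL}, where they are defined as images of Beilinson--Flach classes rather than by modular symbols; see also \cite{CCSS}.

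The closest work is \cite{CW}, which we quote in its arXiv version. A reciprocity law for all four pairs of signs, based on Wan's two-variable classes, is stated in \S1.3 of that paper, but Conjecture~\ref{conj:kim} is deduced there only for equal signs. We are not aware of an earlier proof of the mixed-sign cases for Loeffler's functions. Our argument does not use that reciprocity law. It needs Beilinson--Flach classes only for pairs of classical forms of level prime to $p$, so questions about lattices in the CM Hida family do not arise.

In Proposition~\ref{prop:position} we express a Beilinson--Flach class as a multiple of the contraction of an exterior product by a component of Perrin-Riou's regulator. This technique is due to B\"uy\"ukboduk, Lei, Loeffler and Venkat \cite{BLLV}, and was developed for symmetric squares in \cite[\S5.5]{BLV}. The use of a Coleman family to compare $p$-adic $L$-functions that are not determined by interpolation follows \cite{Loe18,BW}.

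\section{Two-variable $p$-adic $L$-functions}
\subsection{Cyclotomic lines and half-logarithms}\label{subsec:lines}
This subsection introduces the lines on which we shall work and proves the linear independence mentioned above.

Let $\Gamma_\cyc$ be the Galois group of the cyclotomic $\Zp$-extension of $K$, let $\Lambda_\cyc=\Zp[[\Gamma_\cyc]]$, and let $\kappa:\Gamma_\cyc\xrightarrow{\sim}1+p\Zp$ be given by the cyclotomic character. Put $u=1+p$ and $\gamma=\kappa^{-1}(u)$. For $\q\mid p$, the inertia group $I_\q\subset\Gamma$ maps isomorphically onto $\Gamma_\cyc$; let $\gamma_\q\in I_\q$ be the lift of $\gamma$. Every continuous character of $\Gamma$ is thus the product of a character unramified at $\q$ and a character of $\Gamma_\cyc$.

Let $\cH$ be the ring of rigid analytic functions on the disc of characters of $\Gamma_\cyc$, with coefficients in finite extensions of $\Qp$. It contains the ring $\cB=\Lambda_\cyc\otimes_{\Zp}\Qpbar$ of bounded functions and the $\cB$-module $\cH_{1/2}$ of functions of order $1/2$. The half-logarithms are
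\[
\log^+(x)=\frac1p\prod_{i\geq2\text{ even}}\frac{\Phi_{p^i}(x)}{p},\qquad
\log^-(x)=\frac1p\prod_{i\geq1\text{ odd}}\frac{\Phi_{p^i}(x)}{p}.
\]
We recall from \cite{Pol} that $\log(x)=p^2(x-1)\log^+(x)\log^-(x)$, and that an element of $\cH_{1/2}$ which vanishes at the zeros of $\log^\pm(\gamma)$ lies in $\log^\pm(\gamma)\cB$. We abbreviate $\log_\q^\pm=\log^\pm(\gamma_\q)$. For $\lambda\in\{\pm\alpha\}$, we put $\lambda^{[+]}=1$ and $\lambda^{[-]}=\lambda$.

\begin{lemma}\label{lem:indep}
Let $n\geq1$. The four functions $\log^\bullet(u^{-n}\gamma)\log^\circ(\gamma)$ are linearly independent over $\Frac(\cB)$.
\end{lemma}
\begin{proof}
Let $\zeta$ be a root of unity of order $p^r$, with $r\geq2$ even. Using $\Phi_{p^i}(x)=(x^{p^i}-1)/(x^{p^{i-1}}-1)$, we find
\[
v_p\big(\Phi_{p^i}(u^{-n}\zeta)\big)=
\begin{cases}
p^{i-r}& i<r,\\
r+v_p(u^n-1)-\frac1{p-1}& i=r,\\
1& i>r.
\end{cases}
\]
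The numbers of even and of odd indices below $r$ differ by one. Hence $y(\zeta)=\log^+(u^{-n}\zeta)/\log^-(u^{-n}\zeta)$ has valuation $r+O(1)$ as $r\to\infty$. By Weierstrass preparation, the value at $\gamma=\zeta$ of a non-zero element of $\cB$ has bounded valuation for large $r$. Therefore, if $c,d\in\cB$ satisfy $c(\zeta)y(\zeta)+d(\zeta)=0$ for all such $\zeta$, then $c=d=0$.

Now suppose that $a,b,c,d\in\cB$ satisfy
\[
\log^+(\gamma)\big(a\log^+(u^{-n}\gamma)+b\log^-(u^{-n}\gamma)\big)+\log^-(\gamma)\big(c\log^+(u^{-n}\gamma)+d\log^-(u^{-n}\gamma)\big)=0.
\]
As $\log^+(\zeta)=0\neq\log^-(\zeta)$, the previous paragraph gives $c=d=0$. The first bracket is then identically zero, and the same argument gives $a=b=0$.
\end{proof}

Let $h$ be the class number of $K$ and $w$ the number of its roots of unity. For an integer $m\geq2$, put $n=mhw(p-1)$. Define a Hecke character $\psi=\psi_m$ of conductor $1$ by $\psi(\mathfrak a)=a^{mw(p-1)}$, where $\mathfrak a^h=(a)$. It satisfies $\psi((a))=a^n$. We also write $\psi$ for the Galois character sending the arithmetic Frobenius at $v\nmid p$ to $\psi(v)\in1+p\Zp$. This character factors through $\Gamma$, is trivial on $I_\pb$, and agrees with $\kappa^n$ on $I_\p$.

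\begin{defn}
Let $\pi_m:\Lambda\to\Lambda_\cyc$ be the surjection sending $\sigma\in\Gamma$ to $\psi_m(\sigma)^{-1}$ times the image of $\sigma$. We put $\TT_m=\TT\otimes_{\Lambda,\pi_m}\Lambda_\cyc$.
\end{defn}

Thus $\TT_m$ is the cyclotomic deformation of $T(\psi_m)$. The map $\pi_m$ restricts a function to the characters $\psi_m^{-1}\theta$, where $\theta$ is a character of $\Gamma_\cyc$, so it also applies to unbounded functions. We have
\begin{equation}\label{eq:pi}
\pi_m(\gamma_\p)=u^{-n}\gamma,\qquad \pi_m(\gamma_\pb)=\gamma.
\end{equation}
The kernels of the $\pi_m$ are distinct primes of height one. A non-zero element of $\Lambda[1/p]$ is therefore killed by only finitely many of the $\pi_m$.

\subsection{Loeffler's $p$-adic $L$-functions}
For a character $\chi$ of $\Gamma$ of finite order, let $n_\q(\chi)$ be the exponent of $\q$ in its conductor. It is either $0$ or at least $2$. We say that $\chi$ \emph{has sign $\pm$ at $\q$} if $n_\q(\chi)=0$ or $(-1)^{n_\q(\chi)}=\pm1$. So an unramified character has both signs, and $\chi$ has sign $\pm$ at $\q$ exactly when $\log_\q^\pm(\chi)\neq0$. For $\lambda\in\{\pm\alpha\}$, put
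\[
e_\q(\lambda,\chi)=\begin{cases}\lambda^{-n_\q(\chi)}& n_\q(\chi)>0,\\ (1-\lambda^{-1}\chi(\q))(1-\lambda^{-1}\chi(\q)^{-1})& n_\q(\chi)=0.\end{cases}
\]

\begin{theorem}[{Loeffler \cite{Loe14}; see also \cite[\S2]{CW}}]\label{thm:loeffler}
For $\lambda,\mu\in\{\pm\alpha\}$, there is a distribution $L_{\lambda,\mu}$ on $\Gamma$ of order $(\frac12,\frac12)$ such that
\[
L_{\lambda,\mu}(\chi)=e_\p(\lambda,\chi)\,e_\pb(\mu,\chi)\,c(\chi)\,L(E/K,\chi^{-1},1)
\]
for all $\chi$ of finite order. Here $c(\chi)\neq0$ is made up of a Gauss sum and the period, and is independent of $\lambda$ and $\mu$. Moreover, there are $L^\bc\in\Lambda[1/p]$ such that, for all $\lambda$ and $\mu$,
\begin{equation}\label{eq:decomp}
L_{\lambda,\mu}=\sum_{\bullet,\circ}\lambda^{[\bullet]}\mu^{[\circ]}\log_\p^\bullet\log_\pb^\circ\,L^\bc.
\end{equation}
\end{theorem}

By the functional equation, replacing $\chi^{-1}$ by $\chi$ in the normalization does not change the ideals $(L^\bc)$.

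\begin{lemma}\label{lem:values}
If $\chi$ has sign $\bullet$ at $\p$ and sign $\circ$ at $\pb$, then $L^\bc(\chi)$ is a non-zero multiple of $L(E/K,\chi^{-1},1)$. None of the four functions $L^\bc$ is zero.
\end{lemma}
\begin{proof}
Write $e_\q(\lambda,\chi)=e_\q^++\lambda e_\q^-$ with $e_\q^\pm$ independent of $\lambda$. If $\chi$ is unramified at $\q$, then
\[
e_\q^+=\frac{p-1}{p},\qquad e_\q^-=\frac{\chi(\q)+\chi(\q)^{-1}}{p},
\]
and both are non-zero because $\chi(\q)$ has odd order. Thus in every case $e_\q^\pm\neq0$ when $\chi$ has sign $\pm$ at $\q$. Comparing coefficients in \eqref{eq:decomp} gives
\[
\log_\p^\bullet(\chi)\log_\pb^\circ(\chi)\,L^\bc(\chi)=e_\p^\bullet e_\pb^\circ\,c(\chi)\,L(E/K,\chi^{-1},1),
\]
which proves the first assertion.

By \cite[Theorem 6.4]{Xu}, which extends work of Kwon and Sun to arbitrary class number, $L(E/K,\chi,1)\neq0$ for all but finitely many finite-order characters $\chi$ of $\Gamma/I_\p\cong\Zp$. These characters have both signs at $\p$, and each sign at $\pb$ occurs infinitely often. This proves the second assertion.
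\end{proof}

\subsection{Variation in a Coleman family}\label{subsec:family}
Consider the Coleman family through the $p$-stabilization $f_\alpha$, over a small disc $U$ around $0$ in weight space. Each positive integer $k\in U$ divisible by $p-1$ gives a newform $f_k$ of weight $k+2$ and level $N$, together with roots $\alpha_k,\beta_k$ of its Hecke polynomial at $p$ such that $v_p(\alpha_k)=1/2$.

Fix $m\geq2$, and let $g$ be the theta series of $\psi=\psi_m$. It is a newform of weight $n+1$ and level $|D_K|$, and it is ordinary at $p$ with unit root $\psi(\pb)$. We call a pair of integers $(k,j)$ \emph{critical} if $k\in U$, $n\leq j\leq k$, and $p-1$ divides both $k$ and $j$. For such a pair, put
\[
\Xi(k,j)=\prod_{\q\mid p}\Big(1-\frac{p^j}{\alpha_k\psi(\q)}\Big)\Big(1-\frac{\beta_k\psi(\q)}{p^{j+1}}\Big)\cdot\frac{j!\,(j-n)!}{\pi^{2j-n+2}}\,L(f_k\otimes g,j+1).
\]
The levels of $f_k$ and $g$ are coprime, so the primitive and imprimitive Rankin--Selberg $L$-functions agree.

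\begin{defn}
Let $F$ be a rigid analytic function on the product of $U$ with the disc of characters of $\Gamma_\cyc$. We say that $F$ \emph{interpolates $\Xi$} if there are $b\in\ZZ_{(p)}^\times$ and non-zero constants $c_k$ such that $F(k,\kappa^j)=c_k\,b^j\,\Xi(k,j)$ for all critical pairs $(k,j)$.
\end{defn}

\begin{theorem}[{Barrera Salazar--Williams \cite[Theorem A]{BW}}]\label{thm:BW}
There is a function $F$ that interpolates $\Xi$ and satisfies $\pi_m(L_{\alpha,\alpha})\in\cB^\times\cdot F(0,\cdot)$.
\end{theorem}

We explain how this is read off from loc.\ cit. The base change of $f_\alpha$ to $K$ is cuspidal and has slope $1/2$ at $\p$ and at $\pb$, so it is non-critical. Barrera Salazar and Williams construct a three-variable function whose specialization at each classical weight in $U$ is a non-zero multiple of the $p$-adic $L$-function \cite{Wil} of the corresponding base change. We take for $F$ its restriction to the characters $\psi^{-1}\theta$. The character $\psi^{-1}\kappa^j$ corresponds to a Hecke character of conductor $1$ and infinity type $(j-n,j)$, and the interpolation formula there is $\Xi(k,j)$ up to periods and powers of $-1$, $2$ and $D_K$. In weight two, the distributions of \cite{Wil} and \cite{Loe14} agree up to a constant and an element of $\Gamma$, since both have order $(\frac12,\frac12)$ and are determined by their values at characters of finite order.

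No pair $(0,j)$ is critical, and we know nothing about the constants $c_k$. The next lemma shows that neither fact matters.

\begin{lemma}\label{lem:compare}
Suppose that $F$ and $G$ interpolate $\Xi$ and that $G(0,\cdot)\neq0$. Then $F(0,\cdot)\in\cB\cdot G(0,\cdot)$.
\end{lemma}
\begin{proof}
For $b\in\ZZ_{(p)}^\times$, there is $\sigma\in\Gamma_\cyc$ with $\kappa^j(\sigma)=b^j$ for all $j$ divisible by $p-1$. After multiplying $G$ by an element of $\Gamma_\cyc$, we may therefore assume that $F$ and $G$ have the same $b$. Let $j,j'\geq n$ be divisible by $p-1$. For $k=(p-1)p^r$ with $r$ large, both $(k,j)$ and $(k,j')$ are critical, so
\[
F(k,\kappa^j)\,G(k,\kappa^{j'})=F(k,\kappa^{j'})\,G(k,\kappa^j).
\]
Letting $r\to\infty$ gives the same identity for $k=0$. The characters $\kappa^j$ lie in a closed disc, where a non-zero element of $\cH$ has finitely many zeros. We may thus fix $j'$ with $G(0,\kappa^{j'})\neq0$. Varying $j$ then shows that $F(0,\cdot)$ is a constant multiple of $G(0,\cdot)$.
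\end{proof}

\section{Signed Iwasawa theory}
The aim of this section is to express the four characteristic ideals as $2\times2$ determinants. The powers of $p$ in Conjecture~\ref{conj:kim} depend on the relative normalization of the two Coleman maps, so we treat this point in detail.

\subsection{Local theory}
Fix $\q\mid p$, so that $K_\q=\Qp$. The $G_{\Qp}$-module $E[p]$ is absolutely irreducible. Hence $H^0(K_\q,\TT)=H^2(K_\q,\TT)=0$, the module $H^1(K_\q,\TT)$ is free of rank two, and its formation commutes with specialization. We write $z_\chi\in H^1(K_\q,V(\chi^{-1}))$ for the specialization of a class $z$ at a character $\chi$.

Let $\omega$ be a basis of $\mathrm{Fil}^0\Dcris(V)$. Then $\omega,\varphi\omega$ is a basis of $\Dcris(V)$, and $\varphi^2=-1/p$. After a choice of generator of the Yager module, the two-variable regulator of \cite[\S4]{LZ14} is a $\Lambda$-linear map $\cL_\q$ from $H^1(K_\q,\TT)$ to the $\Dcris(V)$-valued distributions on $\Gamma$. These distributions have order $1/2$ along $I_\q$ and are bounded in the unramified direction. If $\eta$ is a continuous character of $\Gamma$ unramified at $\q$, the restriction of $\cL_\q$ to the cyclotomic line through $\eta$ is a non-zero constant multiple of Perrin-Riou's regulator for $V(\eta^{-1})$. We use three standard properties of the latter; see \cite[Appendix B]{LZ14} and \cite[\S4]{LLZ}.
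\begin{itemize}
\item[(R1)] If $\chi$ is the product of $\eta$ and a finite-order character of $\Gamma_\cyc$ of conductor $p^s>1$, then $\cL_\q(z)(\chi)$ is a non-zero multiple of $\varphi^s\exp^*(z_\chi)$.
\item[(R2)] The value $\cL_\q(z)(\eta)$ is a non-zero multiple of $(1-x\varphi)(1-(px\varphi)^{-1})^{-1}\exp^*(z_\eta)$, where the principal unit $x$ is the crystalline Frobenius eigenvalue of $\eta^{-1}$.
\item[(R3)] The determinant of the regulator on the line through $\eta$ lies in $\cB^\times\log(\gamma)$.
\end{itemize}
For $\lambda\in\{\pm\alpha\}$, let $\cL_{\q,\lambda}$ be the composite of $\cL_\q$ with the linear form $\omega\mapsto1$, $\varphi\omega\mapsto\lambda^{-1}$. This is the projection to the $\lambda^{-1}$-eigenspace of $\varphi$.

For a finite layer $K'$ of $K_\infty/K$, let $\widehat E^\pm(K'_\q)\subset\bigoplus_{v\mid\q}\widehat E(K'_v)$ consist of the points whose $\chi$-component vanishes unless $\chi$ has sign $\pm$ at $\q$. This is a restatement of the trace conditions in \cite{Kob,Kim}; we label the signs so that they match those of \eqref{eq:decomp}. Let $H^1_\pm(K_\q,\TT)$ be the annihilator of $\varinjlim\widehat E^\pm(K'_\q)\otimes\Qp/\Zp$ under local duality. It consists of the classes $z$ with $\exp^*(z_\chi)=0$ for all $\chi$ of sign $\pm$ at $\q$. By \cite[\S2]{Kim} (see also \cite{KO}), the quotient $H^1(K_\q,\TT)/H^1_\pm(K_\q,\TT)$ is free of rank one over $\Lambda$.

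\begin{proposition}\label{prop:local}
After multiplying $\cL_\q$ by a power of $p$, there are surjections $\col_\q^\pm:H^1(K_\q,\TT)\to\Lambda$ with kernels $H^1_\pm(K_\q,\TT)$ and with the following properties.
\begin{itemize}
\item[i)] $\cL_{\q,\lambda}=\log_\q^+\col_\q^++\lambda\log_\q^-\col_\q^-$ for $\lambda\in\{\pm\alpha\}$.
\item[ii)] The determinant of $(\col_\q^+,\col_\q^-)$ generates the ideal $(\gamma_\q-1)$ of $\Lambda[1/p]$.
\item[iii)] If $\chi$ has sign $\pm$ at $\q$, the specialization of $\col_\q^\pm$ at $\chi$ has kernel $H^1_{\rm f}(K_\q,V(\chi^{-1}))$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\cL_\q=\cL^+\omega-p\,\cL^-\varphi\omega$. Since $-p/\lambda=\lambda$, we have $\cL_{\q,\lambda}=\cL^++\lambda\cL^-$. The dual exponential takes values in the line spanned by $\omega$. By (R1), $\cL^\pm(z)$ therefore vanishes at the zeros of $\log_\q^\pm$. In view of its order of growth, $C^\pm=\cL^\pm/\log_\q^\pm$ takes values in $\Lambda[1/p]$. The operator in (R2) sends $\omega$ to a non-zero multiple of $(p-1)\omega-p(x+x^{-1})\varphi\omega$. So for $\eta$ unramified at $\q$, there is a constant $c_\eta\neq0$ such that
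\begin{equation}\label{eq:unram}
C^+(z)(\eta)\,\omega=c_\eta(p-1)\exp^*(z_\eta),\qquad C^-(z)(\eta)\,\omega=c_\eta(x+x^{-1})\exp^*(z_\eta).
\end{equation}
Here $p-1$ and $x+x^{-1}$ are $p$-adic units. Together with (R1), this proves (iii) for $C^\pm$.

By (R3), the determinant of $(C^+,C^-)$ restricts to a unit multiple of $\gamma-1$ on every cyclotomic line. It is thus the product of $\gamma_\q-1$ and an element of $\Lambda[1/p]$ without zeros, which is a unit. This proves (ii) for $C^\pm$.

It remains to prove integrality and surjectivity. Choose surjections $B^\pm:H^1(K_\q,\TT)\to\Lambda$ with kernels $H^1_\pm(K_\q,\TT)$. If $B^\pm(z)=0$, then $C^\pm(z)$ vanishes at all characters of sign $\pm$ at $\q$. These are Zariski dense, so $C^\pm(z)=0$. Hence $C^\pm=h_\pm B^\pm$ for some $h_\pm\in\Lambda[1/p]$. By (ii), $h_\pm$ has no zero at a character ramified at $\q$. By \eqref{eq:unram}, it has no zero at an unramified one. Therefore $h_\pm\in p^{a_\pm}\Lambda^\times$ for some integers $a_\pm$. At the trivial character, \eqref{eq:unram} shows that $C^+$ and $C^-$ have the same image, so $a_+=a_-$. We multiply $\cL_\q$ by $p^{-a_+}$ and put $\col_\q^\pm=p^{-a_+}C^\pm$.
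\end{proof}

\subsection{Doubly signed Selmer groups}\label{subsec:selmer}
\begin{defn}
Let $\Sel^\bc\subset H^1(K_\infty,E[p^\infty])$ be the group of classes that are locally trivial outside $p$, lie in $\varinjlim\widehat E^\bullet(K'_\p)\otimes\Qp/\Zp$ above $\p$, and lie in $\varinjlim\widehat E^\circ(K'_\pb)\otimes\Qp/\Zp$ above $\pb$. Its Pontryagin dual is $X^\bc$. Let $X_0$ be the dual of the group of everywhere locally trivial classes. For $\q\mid p$, let $X_\q$ be the dual of the group of classes that are locally trivial outside $\q$.
\end{defn}

Kato's theorem \cite[Theorem 12.4]{Kato}, applied to $E$ and to its twist by $K$, shows that the cyclotomic specialization of $\HH^2$ is torsion. Hence $\HH^2$ is $\Lambda$-torsion, and so is its submodule $X_0$. By the global Euler characteristic formula, $\HH^1$ has rank two. It is torsion-free because $E(K)[p]=0$.

Fix linearly independent classes $z_1,z_2\in\HH^1$, and let $Z$ be their span. For linear forms $a,b$ on $\HH^1$, put $[a,b]=a(z_1)b(z_2)-a(z_2)b(z_1)$. We define elements of $\Lambda$ by
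\[
D^\bc=[\col_\p^\bullet,\col_\pb^\circ],\qquad \Delta_\q=[\col_\q^+,\col_\q^-].
\]
They are the minors of a $2\times4$ matrix, so they satisfy the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
D^{+,+}D^{-,-}-D^{+,-}D^{-,+}=\Delta_\p\Delta_\pb.
\end{equation}

\begin{lemma}\label{lem:char}
Let $\mathfrak{I}$ be the fractional ideal $\Char_\Lambda(X_0)\,\Char_\Lambda(\HH^1/Z)^{-1}$.
\begin{itemize}
\item[i)] If $D^\bc\neq0$, then $X^\bc$ is torsion and $\Char_\Lambda(X^\bc)=D^\bc\,\mathfrak{I}$.
\item[ii)] If $\Delta_\q\neq0$, then $X_\q$ is torsion and $(\gamma_\q-1)\Char_\Lambda(X_\q)=\Delta_\q\,\mathfrak{I}$ after inverting $p$.
\end{itemize}
\end{lemma}
\begin{proof}
Poitou--Tate duality and Proposition~\ref{prop:local} give an exact sequence
\begin{equation}\label{eq:PT}
\HH^1\xrightarrow{(\col_\p^\bullet,\,\col_\pb^\circ)}\Lambda^2\longrightarrow X^\bc\longrightarrow X_0\longrightarrow0.
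\end{equation}
If $D^\bc\neq0$, the first map is injective and its cokernel has characteristic ideal $D^\bc\,\Char_\Lambda(\HH^1/Z)^{-1}$. This proves (i). For (ii), use the sequence $\HH^1\to H^1(K_\q,\TT)\to X_\q\to X_0\to0$ and Proposition~\ref{prop:local}(ii) in the same way.
\end{proof}

\section{Beilinson--Flach elements on cyclotomic lines}
We now connect the determinants $D^\bc$ with $L$-values, one line at a time.

\subsection{Reciprocity laws}
Fix $m\geq2$, and let $\psi$, $n$, $g$ and $\Xi$ be as in \S\ref{subsec:family}. The dual of the Galois representation of $g$ is induced from $\psi$. By Shapiro's lemma, $H^1(G_{K,\Sigma},\TT_m)[1/p]$ is thus the cyclotomic Iwasawa cohomology over $\QQ$ of the dual of the representation of $f\otimes g$. At $p$, the induced representation is the sum of two characters. The one at $\pb$ is its unramified quotient, and the one at $\p$ is its ordinary subrepresentation. We keep the notation $\cL_{\q,\lambda}$ and $\col_\q^\pm$ for the specializations of these maps along $\pi_m$.

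\begin{theorem}[Loeffler--Zerbes, Loeffler]\label{thm:BF}
There is a class $\BF_m\in\cH_{1/2}\otimes_{\Lambda_\cyc}H^1(G_{K,\Sigma},\TT_m)$ with the following properties, after shrinking $U$ if necessary.
\begin{itemize}
\item[i)] $\cL_{\pb,\alpha}(\BF_m)=0$.
\item[ii)] $\cL_{\p,\alpha}(\BF_m)=v\cdot G(0,\cdot)$, where $v\in\cB$ is non-zero and $G$ interpolates $\Xi$.
\item[iii)] $\cL_{\pb,-\alpha}(\BF_m)$ is the product of a non-zero element of $\cH$ and Hida's $p$-adic $L$-function $L_p(g,f)$. For $0<j<n$ divisible by $p-1$, the value of $L_p(g,f)$ at $\kappa^j$ is a non-zero multiple of
\[
\prod_{\lambda=\pm\alpha}\Big(1-\frac{p^j}{\lambda\psi(\pb)}\Big)\Big(1-\frac{\lambda\psi(\p)}{p^{j+1}}\Big)\cdot L(f\otimes g,j+1).
\]
\end{itemize}
\end{theorem}

The class $\BF_m$ is the specialization, at $f_\alpha$ and the ordinary $p$-stabilization of $g$, of the class in \cite[Theorem 5.4.2]{LZ16}. Its order of growth is the sum of the two slopes, which is $1/2$. Part (i) is \cite[Theorem 7.1.2]{LZ16}. Parts (ii) and (iii) are the explicit reciprocity law \cite[Theorem 7.1.5]{LZ16} for the two orderings of the forms; see also \cite[Theorem 3.6.5]{BLLV}. The function $G$ is the geometric Rankin--Selberg $p$-adic $L$-function of the Coleman family and $g$, whose interpolation formula is established in \cite{Loe18}. The factor $v$ accounts for the smoothing factor and the choice of bases.

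\begin{corollary}\label{cor:nonzero}
We have $\cL_{\pb,-\alpha}(\BF_m)\neq0$.
\end{corollary}
\begin{proof}
Take $j=n-(p-1)$ in (iii). Since $n\geq4(p-1)$, we have $j+1>(n+3)/2$. The Euler product for $L(f\otimes g,j+1)$ therefore converges absolutely, and its value is non-zero. The remaining factors are non-zero because $v_p(\lambda\psi(\q))$ is not an integer.
\end{proof}

\subsection{The position of the Beilinson--Flach class}
Let $P_m=\ker(\pi_m)$. There is an exact sequence
\[
0\longrightarrow\HH^1/P_m\HH^1\longrightarrow H^1(G_{K,\Sigma},\TT_m)\longrightarrow\HH^2[P_m]\longrightarrow0.
\]
We call $m\geq2$ \emph{good} if $P_m$ lies in the support of neither $\HH^2$ nor $\HH^1/Z$. All but finitely many $m$ are good. For good $m$, the images of $z_1$ and $z_2$ form a basis of $\Frac(\cH)\otimes H^1(G_{K,\Sigma},\TT_m)$.

\begin{proposition}\label{prop:position}
Let $m$ be good. Then $\pi_m(\Delta_\pb)\neq0$, and there is $q_m\in\Frac(\cB)^\times$ such that
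\[
\BF_m=q_m\big(\cL_{\pb,\alpha}(z_2)\,z_1-\cL_{\pb,\alpha}(z_1)\,z_2\big)
\]
in $\Frac(\cH)\otimes H^1(G_{K,\Sigma},\TT_m)$.
\end{proposition}
\begin{proof}
Put $b^\pm=\col_\pb^\pm(\BF_m)\in\cH_{1/2}$. By Theorem~\ref{thm:BF}(i), Proposition~\ref{prop:local}(i) and \eqref{eq:pi},
\[
\log^+(\gamma)\,b^++\alpha\log^-(\gamma)\,b^-=0.
\]
The two half-logarithms have no common zero, so $b^+$ vanishes at the zeros of $\log^-(\gamma)$. Hence there is a \emph{bounded} function $r\in\cB$ with
\begin{equation}\label{eq:b}
(b^+,b^-)=r\cdot\big(\alpha\log^-(\gamma),\,-\log^+(\gamma)\big).
\end{equation}
Corollary~\ref{cor:nonzero} shows that $r\neq0$.

If $\pi_m(\Delta_\pb)$ were zero, then $\col_\pb^+$ and $\col_\pb^-$ would satisfy a non-trivial $\Lambda_\cyc$-linear relation on $z_1$ and $z_2$, and hence on $\BF_m$. By \eqref{eq:b}, the ratio $\log^+(\gamma)/\log^-(\gamma)$ would then lie in $\Frac(\cB)$. This is impossible, as it has infinitely many zeros. Thus $\pi_m(\Delta_\pb)\neq0$, and $(\col_\pb^+,\col_\pb^-)$ is injective on $\Frac(\cH)\otimes H^1(G_{K,\Sigma},\TT_m)$.

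By Proposition~\ref{prop:local}(i), this injective map sends $\cL_{\pb,\alpha}(z_2)z_1-\cL_{\pb,\alpha}(z_1)z_2$ to
\[
\pi_m(\Delta_\pb)\cdot\big(\alpha\log^-(\gamma),\,-\log^+(\gamma)\big).
\]
Comparing with \eqref{eq:b}, we may take $q_m=r/\pi_m(\Delta_\pb)$.
\end{proof}

\begin{corollary}\label{cor:someD}
Both $\Delta_\p$ and $\Delta_\pb$ are non-zero, and at least one of the $D^\bc$ is non-zero.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:local}(ii), $\Delta_\q\neq0$ if and only if $\HH^1\to H^1(K_\q,\TT)$ is injective. This holds for $\q=\pb$ by Proposition~\ref{prop:position}. Since $E$ is defined over $\QQ$, complex conjugation acts semilinearly on $\HH^1$ and interchanges the two localization maps. So it also holds for $\q=\p$. The last assertion follows from \eqref{eq:plucker}.
\end{proof}

\section{Doubly signed main conjectures}
\subsection{Proofs of Theorems~\ref{thmA} and~\ref{thmB}}

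\begin{theorem}\label{thm:ranktwo}
There is $Q\in\Frac(\Lambda)^\times$ such that $L^\bc=Q\,D^\bc$ for all four pairs $(\bullet,\circ)$. Thus Theorem~\ref{thmA} holds with $\mathfrak{z}=Q\cdot z_1\wedge z_2$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:someD}, we may choose a pair of signs $\mathfrak{s}$ with $D^{\mathfrak s}\neq0$. Let $m$ be good and such that $\pi_m(D^{\mathfrak s})\neq0$; this excludes finitely many $m$. Put
\[
\ell^\bc=\alpha^{[\bullet]}\alpha^{[\circ]}\log^\bullet(u^{-n}\gamma)\log^\circ(\gamma).
\]
We apply $\cL_{\p,\alpha}$ to the identity of Proposition~\ref{prop:position} and expand using Proposition~\ref{prop:local}(i) and \eqref{eq:pi}. This gives
\begin{equation}\label{eq:algside}
\cL_{\p,\alpha}(\BF_m)=q_m\,[\cL_{\p,\alpha},\cL_{\pb,\alpha}]=q_m\sum_{\bullet,\circ}\ell^\bc\,\pi_m(D^\bc).
\end{equation}
The right-hand side is non-zero by Lemma~\ref{lem:indep}. Hence the function $G(0,\cdot)$ of Theorem~\ref{thm:BF}(ii) is non-zero. By Theorem~\ref{thm:BW} and Lemma~\ref{lem:compare}, $\pi_m(L_{\alpha,\alpha})$ is then a $\Frac(\cB)$-multiple of $\cL_{\p,\alpha}(\BF_m)$. Combining this with \eqref{eq:decomp} and \eqref{eq:algside}, we obtain $q'_m\in\Frac(\cB)$ with
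\[
\sum_{\bullet,\circ}\ell^\bc\,\pi_m(L^\bc)=q_m'\sum_{\bullet,\circ}\ell^\bc\,\pi_m(D^\bc).
\]
A second application of Lemma~\ref{lem:indep} gives $\pi_m(L^\bc)=q_m'\,\pi_m(D^\bc)$ for each pair of signs. In particular,
\[
\pi_m\big(L^\bc D^{\mathfrak s}-L^{\mathfrak s}D^\bc\big)=0.
\]
This holds for infinitely many $m$, so $L^\bc D^{\mathfrak s}=L^{\mathfrak s}D^\bc$ in $\Lambda[1/p]$. We take $Q=L^{\mathfrak s}/D^{\mathfrak s}$, which is non-zero by Lemma~\ref{lem:values}.
\end{proof}

\begin{remark}
By \eqref{eq:decomp} and Proposition~\ref{prop:local}(i), the theorem gives $L_{\lambda,\mu}=(\cL_{\p,\lambda}\wedge\cL_{\pb,\mu})(\mathfrak z)$ for all $\lambda,\mu\in\{\pm\alpha\}$. Only $L_{\alpha,\alpha}$ was deformed in the proof. The refinements with $\lambda\neq\mu$ do not come from $p$-stabilizations of $f$ by base change.
\end{remark}

\begin{theorem}\label{thm:equiv}
Each $X^\bc$ is torsion, and $(L^\bc)=\mathfrak{Q}\cdot\Char_\Lambda(X^\bc)$ with $\mathfrak{Q}=Q\,\mathfrak{I}^{-1}$.
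\end{theorem}
\begin{proof}
Lemma~\ref{lem:values} and Theorem~\ref{thm:ranktwo} show that all four $D^\bc$ are non-zero. Now apply Lemma~\ref{lem:char}(i).
\end{proof}

Each case of Conjecture~\ref{conj:kim} is therefore equivalent to $\mathfrak{Q}=\Lambda$, and the two divisibilities are equivalent to $\mathfrak{Q}\subset\Lambda$ and $\mathfrak{Q}\supset\Lambda$. The greatest common divisors of the two sides also differ by the factor $\mathfrak{Q}$. This completes the proof of Theorem~\ref{thmB}.

\subsection{Mixed signs and central values}
We end with the proof of Theorem~\ref{thmC} and the factorization announced in the introduction.

\begin{corollary}\label{cor:kim}
Under \textup{\textbf{(SF)}}, \textup{\textbf{(Heeg)}} and \textup{\textbf{(Ram)}}, Conjecture~\ref{conj:kim} holds for all four pairs of signs.
\end{corollary}
\begin{proof}
Under these hypotheses, \cite[Theorem C]{CW} states that $\Char_\Lambda(X^{+,+})=(L^{+,+})$. Hence $\mathfrak{Q}=\Lambda$.
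\end{proof}

\begin{corollary}\label{cor:BSD}
Suppose that Conjecture~\ref{conj:kim} holds for one pair of signs, at least after inverting $p$. Let $\chi$ be any character of $\Gamma$ of finite order. Then $L(E/K,\chi^{-1},1)\neq0$ if and only if $H^1_{\rm f}(K,V(\chi^{-1}))=0$.
\end{corollary}
\begin{proof}
Choose $\bullet$ and $\circ$ so that $\chi$ has sign $\bullet$ at $\p$ and sign $\circ$ at $\pb$. Since $E(K)[p]=0$, the complex $\mathbf{R}\Gamma(G_{K,\Sigma},\TT)$ is represented by a map $d:\Lambda^{a+2}\to\Lambda^a$ in degrees $1$ and $2$. The local complexes at $\p$ and $\pb$ are concentrated in degree $1$. So localization followed by $(\col_\p^\bullet,\col_\pb^\circ)$ is represented by a map $e:\Lambda^{a+2}\to\Lambda^2$. Let $M=(d,e)$, a square matrix. Its cokernel is an extension of $\HH^2$ by the cokernel of the first map in \eqref{eq:PT}. Therefore
\[
(\det M)=\Char_\Lambda(X^\bc)\,\Char_\Lambda(\HH^2/X_0).
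\]
The module $\HH^2/X_0$ embeds in $\bigoplus_{v\in\Sigma}H^2(K_v,\TT)$. The torsion of $E$ over a non-archimedean local field of characteristic zero is finite, so $H^2(K_v,V(\chi^{-1}))=0$ for all $v$. Hence $\chi$ is not in the support of $\HH^2/X_0$. By Theorem~\ref{thm:equiv} and Lemma~\ref{lem:values}, it follows that $\det M(\chi)\neq0$ if and only if $L(E/K,\chi^{-1},1)\neq0$.

The kernel of $M(\chi)$ consists of the classes in $H^1(G_{K,\Sigma},V(\chi^{-1}))$ killed by both specialized Coleman maps. We have $H^1(K_v,V(\chi^{-1}))=0$ for $v\nmid p$. By Proposition~\ref{prop:local}(iii), this kernel is therefore $H^1_{\rm f}(K,V(\chi^{-1}))$.
\end{proof}

When $\chi$ is ramified at both primes with conductor exponents of opposite parity, this proof requires a mixed-sign conjecture.

\begin{corollary}\label{cor:det}
The determinant $L^{+,+}L^{-,-}-L^{+,-}L^{-,+}$ is non-zero. If Conjecture~\ref{conj:kim} holds for one pair of signs, then
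\[
\big(L^{+,+}L^{-,-}-L^{+,-}L^{-,+}\big)=(\gamma_\p-1)(\gamma_\pb-1)\,\Char_\Lambda(X_\p)\,\Char_\Lambda(X_\pb)
\]
as ideals of $\Lambda[1/p]$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:ranktwo} and \eqref{eq:plucker}, the determinant equals $Q^2\Delta_\p\Delta_\pb$. This is non-zero by Corollary~\ref{cor:someD}. If the conjecture holds, then $(Q)=\mathfrak{I}$, and the formula follows from Lemma~\ref{lem:char}(ii).
\end{proof}

\end{document}
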